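\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

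\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Setting}[equation]{Setting}

\title[Gorenstein symmetry in dimension two]{Gorenstein symmetry for Nakayama functors in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an artinian ring of self-injective dimension at most two on one side has the same self-injective dimension on the other side. In the same range we remove the two-sided hypothesis from Kvamme's theorem on Iwanaga-Gorenstein functors, for module categories of Artin algebras and for algebras which are finitely generated projective over a commutative ring. The main step is to prove that a three-term presilting complex has at most as many indecomposable summands as there are simple modules, and is silting when equality holds. In the last part we show that this step is optimal: over every field, both assertions fail for modules of projective dimension three.
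\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Let $\Lambda$ be a finite-dimensional algebra with dual $D(\Lambda)$. By a theorem of Zaks \cite{Zak69}, the two numbers
\[
\pdim {}_{\Lambda}D(\Lambda)\quad\text{and}\quad \pdim D(\Lambda)_{\Lambda}
\]
agree when both are finite. Kvamme \cite{Kva16} extended this to a Nakayama functor $\nu$ relative to a generating endofunctor $P$ of an abelian category. If $\nu^-$ is the right adjoint of $\nu$, then his main theorem says that $L_i\nu$ and $R^i\nu^-$ vanish from the same degree onwards, provided that both vanish in large degrees. In that case $P$ is called Iwanaga-Gorenstein, see Theorem \ref{Kvamme}.

It is natural to ask when vanishing on one side is enough. For Artin algebras this is the Gorenstein symmetry conjecture of Auslander and Reiten \cite{AR91}. Enomoto has recently announced a counterexample over every field, and Tang has proposed a shorter proof; we know this work through the account in \cite[Section 1]{CH26}. (A proof of the conjecture is claimed in \cite{Li26}, which is incompatible with these examples. Our arguments depend on neither.) For noetherian rings, Shaul \cite{Sha26} has shown that symmetry already fails in dimension one. In the positive direction, symmetry holds in dimension at most one, by Bongartz's lemma \cite{Bon81} for Artin algebras and by Hoshino \cite{Hos94} for artinian rings. The results in higher dimension that we are aware of need further hypotheses, see for example \cite{AR94,CH26,Hua03}.

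This paper has two aims. The first is to settle dimension two.

\begin{Theorem}[Theorem \ref{Nakayama symmetry}]\label{intro Nakayama}
Let $\cA$ be a length category with a projective generator and an injective cogenerator, and let $\nu$ be a Nakayama functor relative to a generating functor $P\colon\cA\to\cA$. For $n\leq 2$ the following are equivalent:
\begin{enumerate}
\item $L_{n+1}\nu=0$;
\item $R^{n+1}\nu^-=0$;
\item $P$ is $d$-Gorenstein for some $d\leq n$.
\end{enumerate}
\end{Theorem}

This applies to the finitely generated modules over any Artin algebra. Without a finiteness hypothesis on $\cA$ the statement fails for $n=0$, see Example \ref{half line}. The proof needs no duality, and it also gives the following.

\begin{Theorem}[Theorem \ref{artinian}]\label{intro artinian}
Let $\Lambda$ be a left and right artinian ring. If $\idim{}_{\Lambda}\Lambda\leq 2$, then $\idim\Lambda_{\Lambda}=\idim{}_{\Lambda}\Lambda$.
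\end{Theorem}

In particular, every counterexample to the Gorenstein symmetry conjecture has dimension at least three on its finite side. We also get a one-sided form of \cite[Corollary 1.1.8]{Kva16}. The case of dimension zero, over a noetherian base, is in \cite{GIK23}.

\begin{Corollary}[Corollary \ref{commutative base}]
Let $k$ be a commutative ring, and let $\Lambda$ be a $k$-algebra whose underlying $k$-module is finitely generated projective. If one of $\pdim{}_{\Lambda}D(\Lambda)$ and $\pdim D(\Lambda)_{\Lambda}$ is at most two, then they are equal.
\end{Corollary}

In dimension one, symmetry follows by completing $D(\Lambda)$ to a tilting module and counting summands. Such completions need not exist in dimension two, see \cite{RS89}. We show that the counting argument survives nevertheless. Here $|X|$ is the number of isomorphism classes of indecomposable summands of $X$.

\begin{Theorem}[Corollary \ref{presilting}]\label{intro presilting}
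Let $\Lambda$ be an Artin algebra, and let $T\in K^b(\proj\Lambda)$ be a presilting complex concentrated in three consecutive degrees. Then $|T|\leq|\Lambda|$, with equality if and only if $T$ is silting. In particular, a self-orthogonal module $T$ with $\pdim T\leq2$ and $|T|=|\Lambda|$ is tilting.
\end{Theorem}

The proof has two steps. We first tilt the module category twice, and obtain a heart in which $T$ becomes projective. For tilting objects of dimension two, related decompositions appear in \cite{JMS13}. If $|T|=|\Lambda|$, it follows that every object orthogonal to $T$ has class zero in the Grothendieck group. This use of the Grothendieck group goes back to Hoshino \cite{Hos94}, and we claim no novelty for the first step when $T=D(\Lambda)$. In dimension one it finishes the proof, but in dimension two the relevant objects are complexes, and a nonzero complex can have class zero. The second step excludes this. We show that subobjects of class zero in a tilted heart satisfy both chain conditions, by an argument in the spirit of the Harada-Sai lemma \cite{HS70}.

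Our second aim is to show that Theorem \ref{intro presilting} is best possible. Starting from Krah's phantom \cite{Kra24}, Kalck \cite{Kal23} and Chang and Tang \cite{CT26} found complex algebras with presilting complexes and self-orthogonal modules of full rank which do not generate. We show that this happens in the first possible dimension and over every field, and that the inequality fails there too.

\begin{Theorem}[Theorem \ref{sharp}]\label{intro sharp}
Let $k$ be a field and let $m\geq2$. There is a finite-dimensional $k$-algebra $\Lambda$ of global dimension at most three with $|\Lambda|=72$, and a self-orthogonal $\Lambda$-module $T$ with $|T|=m$ which is not tilting.
\end{Theorem}

The construction borrows the cell attachment argument of Wall \cite{Wal65}, which was carried over to dg categories by Efimov \cite{Efi23}, and a linearization in the spirit of \cite{NRS04}.

One would like to know the largest $n$ for which Theorems \ref{intro Nakayama} and \ref{intro artinian} hold. We do not determine it: the case $n=3$ is left open. Theorem \ref{intro sharp} shows that it cannot be reached by counting summands, but the algebras in that theorem are not counterexamples to Gorenstein symmetry. Under an Auslander type condition we do go further, see Corollary \ref{Auslander}.

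Section \ref{Background} collects what we need on Nakayama functors and hearts. In Section \ref{Three terms} we prove a general form of Theorem \ref{intro presilting}, and in Section \ref{Symmetry} we deduce the symmetry results from it. Section \ref{Dimension three} contains the proof of Theorem \ref{intro sharp}.

\subsection{Conventions}
Modules are finitely generated left modules unless stated otherwise. A \emphbf{length category} is an abelian category in which every object $A$ has finite length $\ell(A)$. For an object $U$ of an abelian category, $\Fac U$ consists of the quotients of the objects $U^r$. We write $\add T$ and $\thick T$ for the additive and the thick subcategory generated by $T$, both closed under summands. An object $T$ of a triangulated category is \emphbf{presilting} if $\Hom(T,T[i])=0$ for $i>0$, and \emphbf{silting} if it also generates the category as a thick subcategory. A module is \emphbf{self-orthogonal} if it is presilting in the derived category. For an algebra over a commutative ring $k$ we put $D=\Hom_k(-,k)$, and for an Artin algebra $D$ is the usual duality.

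\section{Background}\label{Background}

\subsection{Nakayama functors}
Let $\cA$ be an abelian category. A functor $P\colon\cA\to\cA$ is \emphbf{generating} if every object is a quotient of some $P(A)$.

\begin{Definition}[Definition 3.2.3 in \cite{Kva16}]
A \emphbf{Nakayama functor} relative to a generating functor $P$ is a functor $\nu\colon\cA\to\cA$ with a right adjoint $\nu^-$, such that $I:=\nu\circ P$ is right adjoint to $P$, and the unit $P(A)\to\nu^-\nu P(A)$ is invertible for all $A\in\cA$.
\end{Definition}

By \cite[Lemma 3.2.4]{Kva16} the derived functors of $\nu$ and $\nu^-$ exist, and $L_i\nu\circ P=0=R^i\nu^-\circ I$ for $i>0$. On $\cA\op$ the functor $\nu^-$ is a Nakayama functor relative to $I$. One calls $P$ \emphbf{Iwanaga-Gorenstein} if $L_i\nu=0=R^i\nu^-$ for all large $i$.

\begin{Theorem}[Theorem 4.2.6 in \cite{Kva16}]\label{Kvamme}
If $P$ is Iwanaga-Gorenstein, then the least $d\geq0$ with $L_i\nu=0$ for all $i>d$ is also the least $d\geq0$ with $R^i\nu^-=0$ for all $i>d$. It equals the global Gorenstein $P$-projective dimension and the global Gorenstein $I$-injective dimension of $\cA$.
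\end{Theorem}

In this situation $P$ is called $d$\emphbf{-Gorenstein}.

\subsection{Hearts and torsion pairs}
Let $\cD$ be a triangulated category. By a \emphbf{heart} we mean the heart $\cH$ of a bounded t-structure on $\cD$, and we write $H^i_{\cH}$ for its cohomology functors. The inclusion induces an isomorphism $K_0(\cH)\cong K_0(\cD)$.

Let $(\cT,\cF)$ be a torsion pair in $\cH$. By \cite[Proposition I.2.1]{HRS96}, the objects $X$ with $H^0_{\cH}X\in\cT$, $H^{-1}_{\cH}X\in\cF$ and $H^i_{\cH}X=0$ for $i\neq0,-1$ form another heart $\cH'$, the \emphbf{tilt} of $\cH$ at $(\cT,\cF)$. Each $X\in\cH'$ lies in an exact sequence
\[
0\to (H^{-1}_{\cH}X)[1]\to X\to H^0_{\cH}X\to0
\]
in $\cH'$. As functors $\cH'\to\cH$, the functor $H^{-1}_{\cH}$ is left exact and $H^0_{\cH}$ is right exact.

\begin{Lemma}\label{top}
Let $\cH$ be a heart, let $T\in\cD$, and let $r\geq0$. Assume that $\Hom(T,X[i])=0$ for all $X\in\cH$ and all $i\notin[0,r]$, and put $U=H^0_{\cH}T$. The following holds:
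\begin{enumerate}
\item $H^i_{\cH}T=0$ for $i>0$, and the map $T\to U$ induces an isomorphism $\Hom(U,-)\cong\Hom(T,-)$ of functors on $\cH$;
\item The map $\Hom(T,T[r])\to\Hom(T,U[r])$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
If the highest nonzero cohomology of $T$ lies in degree $j$, then there is a nonzero map $T\to(H^j_{\cH}T)[-j]$, so $j\leq0$. This gives (1), together with a triangle $T'\to T\to U\to T'[1]$ in which $T'$ is an iterated extension of objects in $\cH[i]$ with $i\geq1$. Hence $\Hom(T,T'[r])=0=\Hom(T,T'[r+1])$, and (2) follows.
\end{proof}

\section{Presilting objects with three terms}\label{Three terms}

Throughout this section $\cA$ is a length category with $n$ simple objects up to isomorphism, where $n<\infty$. We assume that $\cA$ has enough projectives or enough injectives. We put $\cD=D^b(\cA)$ and write $H^i$ for the standard cohomology. Note that $K_0(\cD)\cong\mathbb Z^n$.

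\subsection{Chains in a tilted heart}
Let $\cH$ be the tilt of $\cA$ at some torsion pair. For $X\in\cH$ we put
\[
\|X\|=\ell(H^{-1}X)+\ell(H^0X).
\]

\begin{Lemma}\label{bounded chains}
Let $X_1,X_2,\ldots$ be objects of $\cH$ such that the numbers $\|X_i\|$ are bounded. The following holds:
\begin{enumerate}
\item Any sequence of epimorphisms $X_1\to X_2\to\cdots$ in $\cH$ contains an isomorphism;
\item Any sequence of monomorphisms $X_1\leftarrow X_2\leftarrow\cdots$ in $\cH$ contains an isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cC$ be the length category of complexes over $\cA$ concentrated in degrees $-1$ and $0$. We first lift the sequence to a sequence of objects $C_i\in\cC$ of bounded length.

Assume $\cA$ has enough projectives. Since there are finitely many simple objects, the horseshoe lemma gives a constant $c$ such that each $A\in\cA$ is a quotient of a projective of length at most $c\,\ell(A)$. Choose such a projective $Q_i^0$ for $H^0X_i$, and extend it to a projective resolution $\cdots\to Q_i^{-1}\to Q_i^0$ of $X_i$. Then $X_i$ is isomorphic to
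\[
C_i=\bigl(\Coker(Q_i^{-2}\to Q_i^{-1})\to Q_i^0\bigr).
\]
Its term in degree $-1$ has length at most $\ell(H^{-1}X_i)+\ell(Q_i^0)$, so the $C_i$ have bounded length. A morphism $X_i\to X_j$ in $\cD$ is represented by a chain map $Q_i^{\bullet}\to C_j$, and this factors through $C_i$. Hence the sequence lifts. If $\cA$ has enough injectives, the dual construction applies.

We prove (1). Let $f_{j,i}\colon C_i\to C_j$ be the composites of the lifted maps, and let $K_i$ be the union of the kernels of $f_{j,i}$ in $\cC$ for $j>i$. The induced maps $C_i/K_i\to C_{i+1}/K_{i+1}$ are monomorphisms between objects of bounded length. We can therefore fix $i$ such that they are isomorphisms from $i$ onwards. Choose $j>i$ with $K_i=\Ker f_{j,i}$, and let $g$ be the composite
\[
C_{j+1}\to C_{j+1}/K_{j+1}\cong C_i/K_i\to C_j.
\]
Then $g\circ f_{j+1,j}\circ f_{j,i}=f_{j,i}$. Since $f_{j,i}$ is an epimorphism in $\cH$, we get $g\circ f_{j+1,j}=1$ in $\cH$. Hence the epimorphism $X_j\to X_{j+1}$ is an isomorphism. Part (2) follows from the same argument in $\cC\op$ and $\cH\op$.
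\end{proof}

\begin{Proposition}\label{class zero}
Let $M\in\cH$. The subobjects $N\subseteq M$ in $\cH$ with $[N]=0$ in $K_0(\cD)$ satisfy the ascending and the descending chain condition.
\end{Proposition}

\begin{proof}
The number $\ell(H^0X)-\ell(H^{-1}X)$ depends only on the class of $X\in\cH$. Let $N\subseteq M$ have class zero. Since $H^{-1}$ is left exact, we have
\[
\ell(H^0N)=\ell(H^{-1}N)\leq\ell(H^{-1}M).
\]
Since $H^0$ is right exact, we have $\ell(H^0(M/N))\leq\ell(H^0M)$. As $M/N$ and $M$ have the same class, this gives $\|M/N\|\leq\|M\|$. So both $\|N\|$ and $\|M/N\|$ are bounded in terms of $M$. Now apply Lemma \ref{bounded chains} (2) to a strictly descending chain $(N_i)$, and Lemma \ref{bounded chains} (1) to the quotients $M/N_i$ of a strictly ascending chain.
\end{proof}

\subsection{Construction of a heart}
For the rest of the section we work under the following assumptions.

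\begin{Setting}\label{setting}
Let $T\in\cD$ be a presilting object. Put $\Gamma=\End(T)$ and $G^i=\Hom(T,-[i])$. We assume that for all $A\in\cA$ the right $\Gamma$-module $G^i(A)$ has finite length, and that it vanishes for $i\notin\{0,1,2\}$.
\end{Setting}

It follows that $G^i(X)$ has finite length for all $X\in\cD$. In particular, $\Gamma$ is right artinian. We let $m$ be the number of simple right $\Gamma$-modules.

\begin{Proposition}\label{two tilts}
There are a tilt $\cH$ of $\cA$ and a tilt $\cK$ of $\cH$ satisfying the following:
\begin{enumerate}
\item $G^i$ vanishes on $\cK$ for all $i\neq0$;
\item If $X\in\cK$ and $G^0(X)=0$, then $X\in\cH[1]$;
\item The object $V=H^0_{\cK}T$ is projective in $\cK$, it represents $G^0$ on $\cK$, and $\End(V)\cong\Gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $G^3$ vanishes on $\cA$, the subcategory $\cT=\{A\in\cA\mid G^2(A)=0\}$ is closed under quotients and extensions. As $\cA$ is a length category, it is part of a torsion pair $(\cT,\cF)$. By Lemma \ref{top} with $r=2$, the object $H^0T$ lies in $\cT$ and represents $G^0$ on $\cA$. Hence $G^0$ vanishes on $\cF$. Let $\cH$ be the tilt at $(\cT,\cF)$. On both $\cT$ and $\cF[1]$ the functor $G^i$ vanishes for $i\notin\{0,1\}$, so the same holds on $\cH$.

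By Lemma \ref{top} with $r=1$, the object $U=H^0_{\cH}T$ represents $G^0$ on $\cH$ and satisfies $G^1(U)=0$. Since $G^1$ is right exact on $\cH$, it vanishes on $\Fac U$. Let $X\in\cH$. Choose finitely many generators of the $\Gamma$-module $\Hom(U,X)$, and let $tX$ be the image of the resulting map $U^s\to X$. Then $G^0(tX)=G^0(X)$ and $G^1(tX)=0$, and so $G^0(X/tX)=0$. This shows that $\Fac U$ and $\cF'=\{X\in\cH\mid G^0(X)=0\}$ form a torsion pair in $\cH$. Let $\cK$ be the tilt at this pair.

On both $\Fac U$ and $\cF'[1]$ the functor $G^i$ vanishes for $i\neq0$. This gives (1), and shows that $G^0$ is exact on $\cK$. If $X\in\cK$ and $G^0(X)=0$, then $H^0_{\cH}X$ lies in $\Fac U\cap\cF'=0$, which gives (2). Part (3) follows from Lemma \ref{top} with $r=0$.
\end{proof}

\begin{Corollary}\label{K0}
The homomorphism
\[
K_0(\cD)\to K_0(\md\text{-}\Gamma),\qquad [X]\mapsto\sum_i(-1)^i[G^i(X)],
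\]
is surjective. Hence $m\leq n$, and if $m=n$, then it is bijective.
\end{Corollary}

\begin{proof}
A finitely generated right $\Gamma$-module is the cokernel of a map $\Gamma^a\to\Gamma^b$. By Proposition \ref{two tilts} it is $G^0$ of the cokernel of the corresponding map $V^a\to V^b$ in $\cK$. The two groups are free of rank $n$ and $m$.
\end{proof}

\subsection{Objects of full rank}
We can now prove the main result of the section.

\begin{Theorem}\label{full rank}
Assume $m=n$. Then $\cK$ is a length category, and $V$ is a projective generator of $\cK$.
\end{Theorem}

\begin{proof}
Call an object $W\in\cK$ negligible if $G^0(W)=0$. A negligible object has class zero by Corollary \ref{K0}, and it lies in $\cH[1]$ by Proposition \ref{two tilts} (2). The left exact functor $H^{-1}_{\cH}$ therefore sends a strict chain of negligible subobjects of $X\in\cK$ to a strict chain of subobjects of $H^{-1}_{\cH}X$ of class zero. By Proposition \ref{class zero}, the negligible subobjects of any object of $\cK$ satisfy both chain conditions.

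Let $X_1\subseteq X_2\subseteq\cdots$ be subobjects of $X\in\cK$. Since $G^0(X)$ has finite length, we may discard finitely many terms and assume that all $G^0(X_i)$ are equal. Then the $X_i/X_1$ are negligible subobjects of $X/X_1$, so the chain stabilizes.

Now let $X_1\supseteq X_2\supseteq\cdots$ be subobjects of $X$. Again we may assume that all $G^0(X_i)$ are equal. Choose $V^s\to X_1$ such that $G^0(V^s)\to G^0(X_1)$ is surjective, and let $Y$ be its image. Since $\Hom(V,X_1/X_i)=0$, we have $Y\subseteq X_i$ for all $i$. The $X_i/Y$ are negligible subobjects of $X_1/Y$, so this chain also stabilizes.

Hence $\cK$ is a length category, and its simple objects form a basis of $K_0(\cK)\cong K_0(\cD)$. In particular, no nonzero object of $\cK$ has class zero. Therefore $\Hom(V,X)\neq0$ for all nonzero $X\in\cK$, and the projective object $V$ is a generator.
\end{proof}

Since $\cK$ is obtained from $\cA$ by two tilts, objects of $\cK$ have standard cohomology only in degrees $-2,-1,0$. This is used in both of the following consequences.

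\begin{Corollary}\label{homology}
Assume $m=n$ and $T\in\cA$. Let $T_{\bullet}=(\cdots\to T_1\to T_0)$ be a complex in $\add T$ such that $\Hom(T,T_{\bullet})$ is exact in positive degrees. Then $H_i(T_{\bullet})=0$ for all $i>2$.
\end{Corollary}

\begin{proof}
Fix $r>0$, and regard $Y=(T_r\to\cdots\to T_0)$ as an object of $\cD$. Since $T$ is self-orthogonal, $G^{-i}(Y)$ is the $i$th homology of the complex $\Hom(T,Y)$. It therefore vanishes for $i\neq0,r$. By Proposition \ref{two tilts} (1) we have $G^{-i}(Y)\cong G^0(H^{-i}_{\cK}Y)$, so $H^{-i}_{\cK}Y=0$ for $i\neq0,r$ by Theorem \ref{full rank}. Hence there is a triangle $Z[r]\to Y\to X\to Z[r+1]$ with $X,Z\in\cK$. It follows that $H_i(T_{\bullet})=H^{-i}(Y)=0$ for $2<i<r$. Since $r$ was arbitrary, we are done.
\end{proof}

\begin{Corollary}\label{presilting}
Let $\Lambda$ be an Artin algebra, and let $T\in K^b(\proj\Lambda)$ be a presilting complex concentrated in three consecutive degrees. Then $|T|\leq|\Lambda|$, with equality if and only if $T$ is silting.
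\end{Corollary}

\begin{proof}
After a shift, $T$ lies in degrees $-2,-1,0$. Then Setting \ref{setting} holds for $\cA=\Lambda\text{-}\md$, with $m=|T|$ and $n=|\Lambda|$. The inequality is Corollary \ref{K0}. If $T$ is silting, then the classes of its summands generate $K_0(\proj\Lambda)$, so $m\geq n$.

Assume $m=n$. Let $\cD^{\leq0}_{\cK}$ consist of the objects $X$ with $H^i_{\cK}X=0$ for $i>0$. It contains $T$ by Lemma \ref{top}, and it contains $X_0=\Lambda[2]$. Suppose $X_j\in\cD^{\leq0}_{\cK}$ is given. Since $G^0(X_j)\cong\Hom(V,H^0_{\cK}X_j)$ and $V$ is a generator, there is a triangle
\[
X_{j+1}\to T_j\to X_j\to X_{j+1}[1]
\]
with $T_j\in\add T$ and $H^0_{\cK}T_j\to H^0_{\cK}X_j$ an epimorphism. Then $X_{j+1}\in\cD^{\leq0}_{\cK}$. The cone of the composite $X_0\to X_1[1]\to X_2[2]\to X_3[3]$ lies in $\thick T$. This composite is zero, since $\Hom(\Lambda[2],X_3[3])=H^1X_3=0$. Hence $\Lambda\in\thick T$.
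\end{proof}

\section{Gorenstein symmetry}\label{Symmetry}

\subsection{Symmetry for Nakayama functors}

\begin{Theorem}\label{Nakayama symmetry}
Let $\cA$ be a length category with a projective generator and an injective cogenerator, and let $\nu$ be a Nakayama functor relative to a generating functor $P\colon\cA\to\cA$. For $n\leq 2$ the following are equivalent:
\begin{enumerate}
\item $L_{n+1}\nu=0$;
\item $R^{n+1}\nu^-=0$;
\item $P$ is $d$-Gorenstein for some $d\leq n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (3) implies (1) and (2). By passing to $\cA\op$, it suffices to show that (2) implies (3). Assume (2). By dimension shifting, $R^i\nu^-=0$ for all $i>n$.

Let $Q$ be a projective generator and put $T=\nu(Q)$. Since $P$ is generating, $Q$ is a summand of some $P(A)$. Hence the unit $Q\to\nu^-(T)$ is invertible and $R^i\nu^-(T)=0$ for $i>0$. Applying the adjunction to an injective resolution gives
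\[
\Ext^i(T,A)\cong\Hom(Q,R^i\nu^-(A))\quad\text{for all }A\in\cA.
\]
It follows that $T$ is self-orthogonal, that $\Ext^i(T,-)=0$ for $i>2$, and that $\nu$ identifies $\End(Q)$ with $\Gamma=\End(T)$. Since $\Hom(Q,-)$ is an equivalence from $\cA$ to $\md\text{-}\Gamma$, Setting \ref{setting} holds, and $\cA$ and $\Gamma$ have the same finite number of simples.

Let $Q_{\bullet}$ be a resolution of $A\in\cA$ by objects of $\add Q$. The complex $\Hom(T,\nu(Q_{\bullet}))\cong\Hom(Q,Q_{\bullet})$ is exact in positive degrees. By Corollary \ref{homology} we get $L_i\nu(A)=H_i(\nu(Q_{\bullet}))=0$ for $i>2$. Hence $P$ is Iwanaga-Gorenstein, and (3) follows from Theorem \ref{Kvamme}.
\end{proof}

It is not enough to assume that $\cA$ is a length category with enough projectives and injectives.

\begin{Example}\label{half line}
Let $\cA$ be the category of finite-dimensional representations of the quiver $0\to1\to2\to\cdots$ with all paths of length two set to zero. The Nakayama functor of \cite[Example 3.2.7]{Kva16} restricts to $\cA$. Every projective object is injective, so $\nu$ is exact. On the other hand, the simple object $S_0$ is injective and its $i$th syzygy is $S_i$. Hence $R^i\nu^-(S_i)$ has the nonzero component $\Ext^i(S_0,S_i)$ for every $i$.
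\end{Example}

\subsection{Artinian rings}

\begin{Theorem}\label{artinian}
Let $\Lambda$ be a left and right artinian ring. If $\idim{}_{\Lambda}\Lambda\leq 2$, then $\idim\Lambda_{\Lambda}=\idim{}_{\Lambda}\Lambda$.
\end{Theorem}

\begin{proof}
The category $\cA=(\Lambda\text{-}\md)\op$ is a length category with enough injectives. For $T=\Lambda\in\cA$ we have $\Gamma=\Lambda$ and $G^i(A)=\Ext^i_{\Lambda}(A,\Lambda)$, which is a finitely generated right $\Lambda$-module. Hence Setting \ref{setting} holds with $m=n$.

Let $Q_{\bullet}$ be a resolution of a right $\Lambda$-module $E$ by finitely generated projectives. Regard $\Hom_{\Lambda\op}(Q_{\bullet},\Lambda)$ as a complex $T_{\bullet}$ in $\cA$. Then $\Hom_{\cA}(T,T_{\bullet})\cong Q_{\bullet}$, so Corollary \ref{homology} gives $\Ext^i_{\Lambda\op}(E,\Lambda)=0$ for $i>2$. Therefore $\idim\Lambda_{\Lambda}\leq2$ by Baer's criterion, and the two dimensions agree by \cite{Zak69}.
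\end{proof}

Auslander and Reiten \cite{AR94} proved Gorenstein symmetry for Artin algebras satisfying the Auslander condition. We only need a weaker condition, on an initial part of the injective resolution.

\begin{Corollary}\label{Auslander}
Let $\Lambda$ be an Artin algebra, let $0\to\Lambda\to I^0\to I^1\to\cdots$ be the minimal injective resolution of ${}_{\Lambda}\Lambda$, and let $d\geq0$. Assume
\[
\pdim I^j\leq j+1\ \text{ for }0\leq j<d\quad\text{and}\quad\pdim{}_{\Lambda}D(\Lambda)\leq d+2.
\]
Then $\Lambda$ is Iwanaga-Gorenstein.
\end{Corollary}

\begin{proof}
Put $C=I^0\oplus\cdots\oplus I^{d-1}\oplus\Omega^{-d}\Lambda$. By induction $\pdim\Omega^{-j}\Lambda\leq j$ for $j\leq d$, so $\pdim C\leq d$. We have $\Ext^i(-,C)\cong\Ext^{i+d}(-,\Lambda)$ for $i>0$. Hence $C$ is a tilting module and $\Ext^i(D(\Lambda),C)=0$ for $i>2$.

Let $B=\End(C)\op$. The derived equivalence induced by $C$, see \cite{Hap88}, sends $D(\Lambda)$ to a self-orthogonal $B$-module $T$ of finite projective dimension with $\Ext^i_B(T,B)=0$ for $i>2$. So $\pdim T\leq2$, and $|T|=|\Lambda|=|B|$. By Corollary \ref{presilting} the module $T$ is tilting. Therefore $\Lambda\in\thick D(\Lambda)$, which means that $\idim{}_{\Lambda}\Lambda<\infty$.
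\end{proof}

For example, Gorenstein symmetry holds in dimension three for Artin algebras whose injective envelope is projective.

\subsection{Algebras over a commutative ring}
Let $k$ be a commutative ring, and let $\Lambda$ be a $k$-algebra whose underlying $k$-module is finitely generated projective.

\begin{Lemma}\label{fibres}
Let $M$ be a $\Lambda$-module which is finitely generated projective over $k$. Then
\[
\pdim_{\Lambda}M=\sup_{\fm}\,\pdim_{\Lambda/\fm\Lambda}(M/\fm M),
\]
where $\fm$ runs through the maximal ideals of $k$.
\end{Lemma}

\begin{proof}
The module $M$ has a resolution $Q_{\bullet}$ by finitely generated projective $\Lambda$-modules. It splits over $k$, so its syzygies are finitely generated projective over $k$, and it remains a resolution modulo each $\fm$. It is therefore enough to show that $M$ is projective if all $M/\fm M$ are.

Let $K$ be the first syzygy. The complex $\Hom_{\Lambda}(Q_{\bullet},K)$ consists of finitely generated projective $k$-modules, and modulo $\fm$ it computes $\Ext_{\Lambda/\fm\Lambda}(M/\fm M,K/\fm K)$. So it is exact in degree one modulo every $\fm$. Over the local ring $k_{\fm}$ we can split off contractible summands until both differentials adjacent to degree one vanish modulo $\fm$, and then the term in degree one is zero. Hence $\Ext^1_{\Lambda}(M,K)=0$, and $M$ is projective.
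\end{proof}

\begin{Corollary}\label{commutative base}
If one of $\pdim{}_{\Lambda}D(\Lambda)$ and $\pdim D(\Lambda)_{\Lambda}$ is at most two, then they are equal.
\end{Corollary}

\begin{proof}
We have $D(\Lambda)/\fm D(\Lambda)\cong D(\Lambda/\fm\Lambda)$. By Lemma \ref{fibres}, each finite-dimensional algebra $\Lambda/\fm\Lambda$ has self-injective dimension at most two on one side. By Theorem \ref{artinian} its two self-injective dimensions agree. Now take suprema and apply Lemma \ref{fibres} on both sides.
\end{proof}

\section{Self-orthogonal modules in dimension three}\label{Dimension three}

In this section $k$ is a field. We prove Theorem \ref{intro sharp} by constructing the module over a free dg algebra with four vertices, and then moving it to a finite-dimensional algebra.

\subsection{Cell algebras}

\begin{Definition}
A \emphbf{cell algebra} with $n$ vertices is a dg algebra whose underlying graded algebra is a tensor algebra $L=T_E(V)$, where $E=k^n$ and $V$ is a finite-dimensional graded $E$-bimodule in degrees $0,-1,-2$. We require that $d(E)=0$ and that $d(V)$ has no constant terms. It is \emphbf{directed} if the quiver of $V$ has no oriented cycles.
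\end{Definition}

Unadorned tensor products are over $E$. By an $L$-module we mean a finite-dimensional dg module concentrated in degree zero. For such a module $X$ there is an exact sequence
\begin{equation}\label{standard}
0\to L\otimes V\otimes X\to L\otimes X\to X\to0,
\end{equation}
where the first map sends $l\otimes v\otimes x$ to $lv\otimes x-l\otimes vx$. The cone $F(X)$ of this map is a semifree resolution of $X$, with generators $X\oplus(V[1]\otimes X)$ in degrees $0,\ldots,-3$.

Let $L\to B$ be a morphism of dg algebras to an ordinary algebra. It gives a complex of projective $B$-bimodules
\[
C(L)=\bigl(B\otimes V^{-2}\otimes B\to B\otimes V^{-1}\otimes B\to B\otimes V^{0}\otimes B\to B\otimes B\bigr)
\]
in degrees $-3,\ldots,0$. Up to sign, the last map sends $v$ to $v\otimes1-1\otimes v$, and the other two send $v$ to the \emphbf{linearization} of $dv$. This is the sum over all ways of keeping one letter of a word and mapping the remaining letters to $B$. For $B$-modules $X$ and $Y$ we get
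\begin{equation}\label{linearized}
\RHom_L(X,Y)\cong\Hom_B(C(L)\otimes_BX,Y).
\end{equation}

\begin{Lemma}\label{ordinary}
Let $L$ be a directed cell algebra with $n$ vertices. There is a finite-dimensional algebra $\Lambda$ of global dimension at most three with $|\Lambda|=3n$, and a fully faithful functor from $L$-modules to $\Lambda$-modules which preserves all $\Ext$ groups.
\end{Lemma}

\begin{proof}
We construct a directed cell algebra $L'$ with $3n$ vertices and cohomology only in degree zero, such that $L$ is obtained from $L'$ by deleting the new vertices and all arrows incident to them. Then $\Lambda=H^0(L')$ has global dimension at most three by \eqref{standard}. For $L$-modules $X$ and $Y$, the complex $\Hom(F(X),Y)$ is the same over $L$ and over $L'$, so the lemma follows.

Let $L_0$ be a directed cell algebra, and let $N$ be a semifree dg $L_0$-module with finitely many generators, in degrees $0,-1,-2$. Then
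\[
L_0[N]=\begin{pmatrix}L_0&N\\0&k\end{pmatrix}
\]
is a directed cell algebra with one more vertex, and the projective module at that vertex contains $N$ with quotient $k$. Every directed cell algebra arises in this way. By induction we may assume that $L=L_0[N]$ and that $L_0'$ has been constructed. Let $\epsilon\in L_0'$ be the sum of the new vertices.

We first lift $N$ to $L_0'$. Keep the generators, and lift the differentials of those of degree $-1$ arbitrarily. For a generator $\xi$ of degree $-2$, choose a lift $\eta$ of $d\xi$. Then $d\eta$ vanishes modulo $\epsilon$, so $d\eta=\sum p_ix_i$, where the $p_i$ are paths of degree zero and the $x_i$ are elements of degree zero at new vertices. Add generators $\mu_i$ of degree $-1$ with $d\mu_i=x_i$, and set $d\xi=\eta-\sum p_i\mu_i$. We denote this lift again by $N$.

Next we remove $H^{-j}(N)$, first for $j=2$ and then for $j=1$. Since the algebra has cohomology only in degree zero, a semifree module with generators in degrees at least $-i$ has no cohomology below degree $-i$. Let $N'\subseteq N$ be spanned by the generators of degree greater than $-j$, and put $C=(N/N')[-j]$. Then $C$ has cohomology only in degree zero. For $j=2$ this holds because $C$ is free, and for $j=1$ because $H^{-1}(C)\cong H^{-2}(N)$ has already been removed. Adjoin a new vertex by means of $C$, and let $Q\supseteq C$ be its projective module. The enlarged algebra still has cohomology only in degree zero. The composite
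\[
f\colon N\to C[j]\to Q[j]
\]
is injective on $H^{-j}$, since $H^{-j}(N')=0$. Replace $N$ by $\operatorname{cone}(f)[-1]$. This adds one generator, of degree $1-j$ and at the new vertex, and the new module has no cohomology in degrees at most $-j$.

After these two steps $N$ has cohomology only in degree zero, and deleting the new vertices gives back the original module. We obtain $L'$ by adjoining a last vertex by means of $N$.
\end{proof}

\subsection{A cell algebra with four vertices}
Fix $m\geq2$. Let $S$ be the path algebra of the oriented cycle with $m$ vertices, modulo all paths of length $m$. It is a self-injective Nakayama algebra, and all entries of its Cartan matrix are $1$.

Let $A$ be the Auslander algebra of $S$, see \cite{ARS95}. It has global dimension two, and an idempotent $e=e_1+\cdots+e_m$ with $eAe\cong S$ and $Ae\cong D(eA)$. Its semisimple quotient is a product of copies of $k$. Hence $A$ has projective dimension two as a bimodule \cite{Hap89}, the enveloping algebra $A^e$ has finite global dimension, and
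\[
K_0(A^e\text{-}\md)=K_0(A\text{-}\md)\otimes_{\mathbb Z}K_0(\md\text{-}A).
\]
In each of these three groups the indecomposable projectives form a basis. We write $Q^*=\Hom_A(Q,A)$.

\begin{Lemma}\label{classes}
There are an $A$-bimodule $M$ and projective $A$-modules $Q_1=A$, $Q_2$, $Q_3$, $Q_4$ satisfying the following:
\begin{enumerate}
\item $eMe=0$ and $\pdim_{A^e}M\leq2$;
\item $[A]-[M]$ is an integral combination of the classes $[Q_i\otimes_kQ_j^*]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S_a$ and $S_a'$ run through the simple left and right modules annihilated by $e$. Since $\dim e_iAe_j=1$ for all $i,j\leq m$, every simple bimodule $Z$ with $eZe\neq0$ has the same multiplicity in $A$ as in $Ae_1\otimes_ke_1A$. We can therefore write
\[
[A]-[Ae_1]\otimes[e_1A]=\sum_a\bigl([S_a]\otimes y_a+x_a\otimes[S_a']\bigr)
\]
for some classes $x_a$ and $y_a$. Put $s=\sum_a[S_a]$ and $s'=\sum_a[S_a']$. For large $N$ there are projective modules $X_a$, $Y_a$, $Q_3$, $Q_4$ with
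\begin{gather*}
[X_a]=x_a+N[A],\qquad [Y_a]=y_a+N[A],\\
[Q_3]=s+N[A],\qquad [Q_4^*]=s'+N[A].
\end{gather*}
Let $Q_2=Ae_1$ and $M=\bigoplus_a(S_a\otimes_kY_a)\oplus(X_a\otimes_kS_a')$. Then (1) holds, and (2) follows from
\[
[A]-[M]=[Ae_1]\otimes[e_1A]-N\,s\otimes[A]-N\,[A]\otimes s'.\qedhere
\]
\end{proof}

Let $B=\End_A(Q_1\oplus\cdots\oplus Q_4)\op$, and let $E=k^4\subseteq B$ be spanned by the projections onto the four summands. The algebra $B$ is Morita equivalent to $A$. We write $M$ also for the corresponding $B$-bimodule, and we let $T$ be the $B$-module corresponding to $Ae$. Then $T$ is projective and injective, $\End_B(T)\op\cong S$, and
\begin{equation}\label{orthogonal}
\Hom_B(M\otimes_BT,T)\cong D(eMe)=0.
\end{equation}
Call a $B$-bimodule \emphbf{free} if it has the form $B\otimes U\otimes B$ for a finite-dimensional $E$-bimodule $U$. By Lemma \ref{classes}, the class $[B]-[M]$ is a difference of classes of free bimodules.

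\begin{Proposition}\label{four vertices}
There are a cell algebra $L=T_E(V)$ and a morphism $L\to B$ satisfying the following:
\begin{enumerate}
\item $\RHom_L(T,T)\cong\End_B(T)$;
\item If $V^0$, $V^{-1}$, $V^{-2}$ are given the weights $1$, $2$, $5$, then the differential of $L$ does not increase weight.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $B'=B\ltimes M$, and let $W_p\subseteq B'^{\otimes p}$ be spanned by the tensors $[a_1|\cdots|a_p]$ with at most one factor in $M$ and the others in $B$. Let $M$ act as zero on $B$. The bar differential makes $C_p=B\otimes W_p\otimes B$ into a complex $C_{\bullet}$ of free bimodules. The tensors with no factor in $M$ form the bar resolution of $B$. Those with one factor in $M$ form the two-sided bar resolution of $M$, shifted by one. Hence $H_0(C_{\bullet})=B$, $H_1(C_{\bullet})=M$, and $C_{\bullet}$ is exact in higher degrees.

Put $Z=\Ker(C_1\to C_0)$ and $K=\Ker(C_2\to C_1)$. Since $B$ and $M$ have projective dimension at most two as bimodules, the exact sequences
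\[
0\to Z\to C_1\to C_0\to B\to0\quad\text{and}\quad 0\to K\to C_2\to Z\to M\to0
\]
show that $Z$ and $K$ are projective. They also give
\[
[K]=[C_2]-[C_1]+[C_0]-([B]-[M]),
\]
which is a difference of classes of free bimodules. A projective bimodule is determined by its class, so there are $E$-bimodules $U$ and $V^{-2}$ and an isomorphism
\[
\phi\colon B\otimes V^{-2}\otimes B\xrightarrow{\cong}K\oplus(B\otimes U\otimes B).
\]

Set $V^0=W_1$ and $V^{-1}=W_2\oplus U$, with $d[a|b]=[a][b]-[ab]$ and $d(U)=0$. Map $[a]$ to the image of $a$ in $B$. For $[a|b|c]\in W_3$ the element
\[
\omega_{a,b,c}=[a][b|c]-[ab|c]+[a|bc]-[a|b][c]
\]
is a cycle, and its linearization is the bar differential of $[a|b|c]$. Since $C_3\to K$ is surjective, every element of $K\oplus(B\otimes U\otimes B)$ is the linearization of a sum of cycles $[x]\omega_{a,b,c}[y]$ and $[x]u[y]$, with $x,y\in B$ and $u\in U$. These have weight at most five. Define $d$ on $V^{-2}$ by an $E$-bilinear choice of such cycles lifting $\phi$. This gives a cell algebra $L$ satisfying (2).

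By construction, the only cohomology of $C(L)$ is $B$ in degree $0$ and $M$ in degree $-1$. Since $T$ is projective and injective, (1) follows from \eqref{linearized} and \eqref{orthogonal}.
\end{proof}

\subsection{Passing to a finite-dimensional algebra}

\begin{Theorem}\label{sharp}
Let $k$ be a field and let $m\geq2$. There is a finite-dimensional $k$-algebra $\Lambda$ of global dimension at most three with $|\Lambda|=72$, and a self-orthogonal $\Lambda$-module $T$ with $|T|=m$ which is not tilting.
\end{Theorem}

\begin{proof}
Let $L$ be as in Proposition \ref{four vertices}, and let $L_{\leq w}$ be the subcomplex spanned by the words of weight at most $w$. Let $R$ be the dg algebra of lower triangular matrices $(r_{pq})_{0\leq q\leq p\leq5}$ with $r_{pq}\in L_{\leq p-q}$. It is finite-dimensional and lies in nonpositive degrees. Since $L_{\leq0}=E$, it is triangular with $24$ vertices and with $k$ at each vertex.

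For an $L$-module $X$, let $X^{\sharp}=X^6$ be the $R$-module of columns. Give $X$ weight zero. The sequence \eqref{standard} remains exact in weights at most $p$, so $F(X)_{\leq p}\to X$ is a quasi-isomorphism for all $p\geq0$. Hence $\bigoplus_{p=0}^5F(X)_{\leq p}$ is a semifree resolution of $X^{\sharp}$. It has one generator in row $w$ for each generator of $F(X)$ of weight $w$, and all generators occur since their weights are at most five. It follows that
\[
\RHom_R(X^{\sharp},Y^{\sharp})\cong\Hom_L(F(X),Y)\cong\RHom_L(X,Y).
\]
In particular, $T^{\sharp}$ is self-orthogonal and $\End(T^{\sharp})\op\cong S$.

Next we resolve the simple $R$-modules. Let $V$ act as zero on $E$, and let $E_q\subseteq E^{\sharp}$ be the submodule formed by the rows $p\geq q$. It is resolved by $\bigoplus_{p=q}^5F(E)_{\leq p-q}$, whose generators have weight at most $5-q$. These lie in degrees at least $-3$, and for $q\geq1$ they lie in degrees at least $-2$. Every simple $R$-module is a summand of some $E_q/E_{q+1}$. Its minimal semifree resolution therefore has generators in degrees $0,\ldots,-3$, so the radical of each indecomposable projective has a resolution with generators in degrees $0,-1,-2$. Adjoining the vertices one at a time by means of these resolutions gives a quasi-isomorphism to $R$ from a directed cell algebra with $24$ vertices.

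By Lemma \ref{ordinary} we obtain an algebra $\Lambda$ of global dimension at most three with $|\Lambda|=72$, and a self-orthogonal $\Lambda$-module $T$ with $\End_{\Lambda}(T)\op\cong S$. Hence $|T|=m$. Finally, $S$ has infinite global dimension, so it is not derived equivalent to $\Lambda$, and $T$ is not tilting.
\end{proof}

\begin{Remark}
For $m=72$ the module $T$ has full rank and is not tilting, and for $m>72$ it has more summands than $\Lambda$ has simple modules. So both assertions of Corollary \ref{presilting} fail for complexes with four terms. We have made no attempt to minimize the number $72$.
\end{Remark}

\end{document}
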